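# The Exact Cost of Nesting Quantifiers in Hyper and Epistemic Temporal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic $\mathsf{HyperCTL}^*_{lp}$ of Bozzelli, Maubert and Pinchinat unifies hyper and epistemic temporal logics. The cost of model-checking it depends on how path quantifiers and temporal modalities are nested. We determine this cost for every nesting pattern. Each pattern has a syntactic rank $h$, and model-checking the sentences with that pattern is $(h-1)$-EXPSPACE-complete. For a fixed sentence the exact bound is one exponential lower. The rank can be arbitrarily smaller than earlier alternation measures: for instance, existential quantifiers nested to any depth under "infinitely often" cost no exponential. The lower bounds also give a complete classification for $\mathsf{HyperCTL}^*$. We further show that $\mathsf{HyperCTL}^*_{lp}$ is strictly more expressive than $\mathsf{HyperCTL}^*$ with knowledge modalities added.

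## 1 Introduction

Information-flow requirements compare several executions of a system. They can be written with the knowledge modalities of $\mathsf{KCTL}^*$ or with the path variables of $\mathsf{HyperCTL}^*$ [6]. Bozzelli, Maubert and Pinchinat [5] proved these two logics incomparable and embedded both in $\mathsf{HyperCTL}^*_{lp}$, an extension of $\mathsf{HyperCTL}^*$ with linear past.

Model-checking these logics is non-elementary, so one asks which features of a formula raise the tower of exponentials. For prenex formulas the answer is quantifier alternation [14, 15]. For other formulas several measures have been proposed.

The *strong alternation depth* of [5] comes with the bound $h$-EXPSPACE at depth $h$, or $(h-1)$-EXPSPACE for existential sentences. The alternation depth of [8, 14] gives bounds for $\mathsf{HyperCTL}^*$ in both the formula and the system, and *criticality* [10] extends it to regular modalities. These last two measures charge an exponential for an existential quantifier in the scope of $\mathsf G$. In each case, hardness is shown for the class of all formulas of a given depth. This leaves open which of the charged nestings are really expensive.

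**Contribution.** We settle this question for every sequence of quantifiers and modalities (Theorem 6). Between two consecutive quantifiers, an exponential is paid in exactly three situations:

- their polarities differ;
- both are existential, and a universal temporal step between them is not followed by an "eventually";
- the dual of the second situation holds.

Past modalities that precede every unbounded future modality are disregarded. Thus $\exists\,\mathsf{FG}\,\exists$ costs an exponential, while $\exists\,\mathsf{GF}\,\exists$ does not, however often it is iterated. The classification is tight both for a fixed structure and for a fixed sentence. It sharpens the model-checking theorem of [5] and corrects its statement (Remark 7).

The upper bounds use temporal testers [11] whose transition graph and acceptance condition are measured separately. The key construction merges infinitely many runs into one. It is related to the comb arguments for automatic structures [2, 17], and to the treatment of infinity quantifiers in [12]; here the witnesses are themselves infinite words. The lower bounds adapt the yardstick method [15, 16] to an arbitrary prescribed pattern. Unlike the existential lower bound of [5], they need no past modality or general quantifier unless the pattern contains one.

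We also strengthen the expressiveness result of [5]: $\mathsf{HyperCTL}^*_{lp}$ exceeds even the combination of $\mathsf{HyperCTL}^*$ and $\mathsf{KCTL}^*$ (Theorem 1).

## 2 Preliminaries

**Structures and formulas.** A Kripke structure $K=\langle S,s_0,E,V\rangle$ has a total transition relation $E$ and a labelling $V:S\to2^{\mathsf{AP}}$. An initial path is an infinite path from $s_0$. The formulas of $\mathsf{HyperCTL}^*_{lp}$ are

$$\varphi::=\top\mid p[x]\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf X\varphi\mid\mathsf X^-\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf U^-\varphi\mid\exists x.\varphi\mid\exists^Gx.\varphi .$$

They are evaluated at a triple $(\Pi,y,i)$: an assignment of initial paths to variables, a current variable, and a position. The atom $p[x]$ holds if $p\in V(\Pi(x)(i))$. Temporal modalities move $i$ as in LTL with past.

The *general* quantifier $\exists^Gx$ ranges over all initial paths. The *local* quantifier $\exists x$ ranges over those that agree with $\Pi(y)$ on $[0,i]$. Both make $x$ the current variable.

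A *sentence* is a closed formula whose temporal modalities all lie below quantifiers. It is evaluated at position $0$. The fragment without past modalities and general quantifiers is $\mathsf{HyperCTL}^*$.

For complexity statements, formulas are put in positive normal form. This uses $\bot$, $\vee$, $\forall$, $\forall^G$, the dual of $\mathsf X^-$, and release, $\alpha\,\mathsf R\,\beta\equiv\neg(\neg\alpha\,\mathsf U\,\neg\beta)$, with its past version $\mathsf R^-$. We keep $\mathsf F,\mathsf G,\mathsf F^-,\mathsf G^-$ as primitives.

**Complexity and automata.** Let $\mathsf{Tower}(0,n)=n$ and $\mathsf{Tower}(k+1,n)=2^{\mathsf{Tower}(k,n)}$. The class $k$-EXPSPACE is space $\mathsf{Tower}(k,n^{O(1)})$, and $(-1)$-EXPSPACE means NLOGSPACE. These classes are closed under complement and form a strict hierarchy. Reductions are in logarithmic space.

We write NWA for nondeterministic Büchi word automaton, and use two facts.

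- An $n$-state NWA has a complement NWA with $2^{O(n^2)}$ states [15].
- An $n$-state alternating Büchi automaton has an equivalent NWA with $2^{O(n)}$ states [13].

In both constructions, states can be written and transitions tested in space polynomial in the given automaton.

## 3 Expressiveness issues

Let $\mathsf{HyperKCTL}^*$ extend $\mathsf{HyperCTL}^*$ with modalities $\mathsf K_{A,x}$ for $A\subseteq\mathsf{AP}$ (cf. [7]). The formula $\mathsf K_{A,x}\varphi$ holds at $(\Pi,y,i)$ if $\varphi$ holds at $(\Pi[x\leftarrow\pi],x,i)$ for every initial path $\pi$ that agrees with $\Pi(x)$ on the propositions of $A$ throughout $[0,i]$.

This logic contains $\mathsf{HyperCTL}^*$ and $\mathsf{KCTL}^*$. It embeds in $\mathsf{HyperCTL}^*_{lp}$ by the translation of [5]: for a fresh $z$,

$$\mathsf K_{A,x}\varphi\ \equiv\ \forall^Gz.\Big(\mathsf G^-\bigwedge_{p\in A}(p[x]\leftrightarrow p[z])\to\varphi[z/x]\Big).\tag{1}$$

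The following proof adapts the counting method of Abiteboul, Herr and Van den Bussche [1].

**Theorem 1.** *$\mathsf{HyperCTL}^*_{lp}$ is strictly more expressive than $\mathsf{HyperKCTL}^*$, even over finite structures.*

*Proof.* The formula $\mathit{one}:=\mathsf X^-\neg\mathsf X^-\top$ holds only at position $1$. Put

$$\psi:=\exists x.\,\mathsf{XXF}\,\forall^Gy.\big(p[y]\leftrightarrow\mathsf F^-(\mathit{one}\wedge p[y])\big).$$

Consider structures made of an unlabelled root and $n$ disjoint lassos. The values of $p$ at a given level form a vector in $\{0,1\}^n$. Let $U$ be the set of vectors with at least two ones. For $u\in U$ and $W\subseteq U$, let $K(u,W)$ carry, from level $1$ on, first $u$, then the $n$ unit vectors, then the elements of $W$ in lexicographic order, and then zero vectors forever. Then $K(u,W)\models\psi$ iff $u\in W$.

Let $\varphi$ be a $\mathsf{HyperKCTL}^*$ sentence of size $m$. From level $t=n+2$ on, distinct paths have distinct $p$-histories. At these levels, $\mathsf K_{A,x}$ ranges over $\Pi(x)$ alone if $p\in A$, and over all paths otherwise. A local quantifier ranges over the current path alone. So the set of triples (subformula, assignment, current variable) that hold at position $t$ depends on $W$ but not on $u$.

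There are at most $2^{m^2n^m}$ such sets, and there are $2^{2^n-n-1}$ choices of $W$. For large $n$, some $W\ne W'$ therefore give the same set. Choose $u$ in their symmetric difference.

The structures $K(u,W)$ and $K(u,W')$ agree below level $t$. By downward induction on the position, with an inner induction on subformulas, they satisfy the same triples at all positions up to $t$. Hence they agree on $\varphi$, but they disagree on $\psi$. ∎

**Remark 2.** In [5], the opacity requirement $\forall x.\mathsf G(p_s[x]\to\forall^Gy.\mathsf G^-\mathit{eq})$ is conjectured to lie outside both $\mathsf{HyperCTL}^*$ and $\mathsf{KCTL}^*$. Here $\mathit{eq}$ says that $x$ and $y$ currently have the same observation. That requirement is in fact equivalent to the $\mathsf{HyperCTL}^*$ sentence $\forall x.\forall y.\mathsf G(\neg\mathit{eq}\to\mathsf G\neg p_s[x])$. Theorem 1 supplies a valid witness.

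## 4 Model-checking against $\mathsf{HyperCTL}^*_{lp}$

**Definition 3 (Patterns).** A branch of a formula in positive normal form spells a word of *steps*. Each quantifier gives a step. Boolean connectives and the next and previous modalities give none. The other modalities give the following *temporal steps*, where $l$ and $r$ indicate the argument entered.

| | future | past |
|---|---|---|
| $\Diamond$-steps | $\mathsf F,\ \mathsf U_r,\ \mathsf R_l$ | $\mathsf F^-,\ \mathsf U^-_r,\ \mathsf R^-_l$ |
| $\Box$-steps | $\mathsf G,\ \mathsf R_r,\ \mathsf U_l$ | $\mathsf G^-,\ \mathsf R^-_r,\ \mathsf U^-_l$ |

Negation *dualizes* steps: it exchanges the two rows, and exchanges existential with universal quantifiers.

A *pattern* is a word of steps that begins and ends with a quantifier. A sentence *has pattern* $\chi$ if the word from its root to each quantifier occurrence, inclusive, is a prefix of $\chi$. Quantifier-free subformulas are thus unrestricted.

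**Definition 4 (Rank).** A word of temporal steps is *$\exists$-safe* if each of its $\Box$-steps is followed, somewhere later, by $\mathsf F$ or $\mathsf F^-$. It is *$\forall$-safe* if its dual is $\exists$-safe.

Let $Q\beta Q'$ be a factor of a pattern, where $Q,Q'$ are quantifiers and $\beta$ is a possibly empty word of temporal steps. This factor is a *break* if $Q$ and $Q'$ have opposite polarities, or if $\beta$ is not safe for their common polarity.

The *rank* $\mathrm{rk}(\chi)$ is one plus the number of breaks. The rank of a sentence, or of a formula starting with a quantifier, is the largest rank of a word leading to one of its quantifiers.

Finally, $\chi^\circ$ is obtained from $\chi$ by deleting all past steps that are not preceded by a future step.

**Example 5.** The patterns $\exists(\mathsf{GF}\exists)^k$, $\exists(\mathsf U_r\exists)^k$ and $\forall(\mathsf{FG}\forall)^k$ have rank $1$. The patterns $\exists(\mathsf G\exists)^k$, $\exists(\mathsf{FG}\exists)^k$ and $\exists(\mathsf{GU}_r\exists)^k$ have rank $k+1$.

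**Theorem 6.**

1. *For each $h\ge1$, model-checking sentences of rank at most $h$ is in $(h-1)$-EXPSPACE. For each fixed such sentence it is in $(h-2)$-EXPSPACE.*
2. *Let $\chi$ be any pattern and let $h=\mathrm{rk}(\chi^\circ)$.*
   - *Model-checking sentences with pattern $\chi$ is $(h-1)$-EXPSPACE-complete, and is hard already for a fixed structure.*
   - *For every fixed sentence with pattern $\chi$ the problem is in $(h-2)$-EXPSPACE, and for some such sentence it is complete for this class.*

*If $\chi$ has no past step and no general quantifier, the hard sentences belong to $\mathsf{HyperCTL}^*$. If $\chi$ has no until or release step, they can be chosen without until and release.*

**Remark 7.** We compare the rank with the strong alternation depth $\mathit{sad}$, as defined in the arXiv version of [5].

For existential sentences, $\mathrm{rk}\le\mathit{sad}$. Indeed, an unsafe word ends in a step other than $\mathsf F,\mathsf F^-$, and $\mathit{sad}$ charges that step. The gap is unbounded, since $\exists(\mathsf U_r\exists)^k$ has depth $k+1$.

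As printed, $\mathit{sad}$ misses some changes of polarity. Sentences with pattern $\exists(\mathsf G\forall\mathsf F\exists)^k$ have depth $1$, so by Theorem 6 the general upper bound of [5] cannot hold literally. If $\mathit{sad}$ is repaired by charging every change of polarity, then $\mathrm{rk}\le\mathit{sad}$ for all sentences. Depth $h$ then gives $(h-1)$-EXPSPACE instead of the $h$-EXPSPACE stated there.

The printed definition does not charge $\mathsf{GF}\exists$. The accompanying proof, however, assumes that a temporal formula containing such an uncharged quantifier has root $\mathsf F$ or $\mathsf F^-$, so it does not cover this case. Lemma 10 below does.

We prove the upper bounds here. The lower bounds are in Appendix A.

**Testers.** Fix $K$ with $|S|\ge2$, and rename bound variables apart. A subformula $\psi$ below $d$ quantifiers is read over the alphabet $\Sigma=S^d$. The $j$th track of a word gives the value of the $j$th variable, and the last track is current. The semantic clauses make sense even if the tracks are not paths, so $w,i\models\psi$ is defined for all $w\in\Sigma^\omega$.

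**Definition 8.** A *tester* consists of a finite graph on a set $Q$, a set of initial states, a labelling $Q\to\Sigma$, a set $C\subseteq Q$, and a *tail condition* $\Omega\subseteq Q^\omega$. The set $\Omega$ is given by an NWA and must be prefix-independent: $uv\in\Omega$ iff $v\in\Omega$, for all finite $u$. The *width* of the tester is $|Q|$. Its *weight* is the number of states of the NWA.

A run on $w$ is a path $\rho$ from an initial state with label $w$. It is *accepting* if $\rho\in\Omega$, and it *claims* $i$ if $\rho(i)\in C$.

The tester is *weak for $\psi$* if every word has an accepting run, and $w,i\models\psi$ iff some accepting run on $w$ claims $i$. It is *strong for $\psi$* if, in addition, every $w$ has one accepting run that claims all positions satisfying $\psi$.

A literal has a strong tester of width $|\Sigma|$ and weight $1$.

**Lemma 9.**

1. *Let $\psi$ have a Boolean or temporal root, and take weak testers for its arguments, strong for the arguments entered by $\Box$-steps. Then $\psi$ has a weak tester whose width and weight are, up to a constant factor, the products of the given widths and weights. It is strong if all the given testers are strong, or if the root is $\mathsf F^-$.*
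2. *A weak tester for $\psi$ yields weak testers for $\exists x.\psi$ and $\exists^Gx.\psi$ with at most twice the width and the same weight.*

*Proof.* (1) Each operator has a constant-size NWA that reads the truth values of its arguments and, on its unique accepting run, outputs the truth values of the result [11]. This automaton guesses the output, checks the expansion law, and uses its Büchi condition to enforce eventualities. Take its product with the given testers, feed it their claims, and intersect the acceptance conditions.

Every word has an accepting run. The operators are monotone, so all claims are true. Exact claims for the arguments give exact claims for $\psi$.

Now suppose only the arguments entered by $\Box$-steps are claimed exactly. To establish $\psi$ at a given position, each other argument is needed at no more than one position, and a weak tester can claim that position. For $\mathsf F^-$, claiming the first position where the argument holds establishes all true positions at once.

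(2) Restrict initial states and edges so that the last track is an initial path of $K$, and erase that track from the labels. For a local quantifier with $d\ge1$ enclosing quantifiers, add a bit recording whether the last two tracks have agreed so far. Retain a claim only when this bit is set. An outermost quantifier is evaluated at position $0$, where the two kinds coincide. ∎

The next lemma is the main point. The width grows only linearly, and the new weight is linear in the old one. This is what makes unbounded nesting affordable.

**Lemma 10.** *A weak tester for $\psi$ of width $r$ and weight $s$ yields a strong tester for $\mathsf F\psi$ of width $O(r)$ and weight $O(sr^2)$.*

*Proof.* Let $\mathcal T$ be the given tester, and let $\mathcal T_1$ be the weak tester for $\mathsf F\psi$ from Lemma 9. Suppose $\psi$ holds at only finitely many positions of $w$. A run of $\mathcal T$ claiming the last of them, if there is one, gives a run of $\mathcal T_1$ claiming all positions that satisfy $\mathsf F\psi$. It remains to handle words where $\psi$ holds infinitely often.

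For $\rho\in Q^\omega$, an *escape at $t$* is a path $\sigma(t)\sigma(t+1)\cdots\in\Omega$ that starts in $\rho(t)$, has the same labels as $\rho$ from time $t$ on, and visits $C$. Let $\Omega_\infty$ consist of the sequences with escapes at infinitely many times. This set is prefix-independent. Let $\mathcal T_2$ have the graph, initial states and labels of $\mathcal T$, let all its states claim, and give it the tail condition $\Omega_\infty$.

*Claim 1. $\mathcal T_2$ has an accepting run on $w$ iff $\psi$ holds infinitely often on $w$.*

Let $\rho$ be an accepting run of $\mathcal T_2$. Following $\rho$ up to time $t$ and then an escape gives an accepting run of $\mathcal T$, by prefix-independence. This run claims a position at least $t$. Hence $\psi$ holds infinitely often.

Conversely, choose accepting runs $\rho_j$ of $\mathcal T$ that claim positions tending to infinity. By compactness, a subsequence converges to a run $\rho$ on $w$. For each $t$, some $\rho_j$ agrees with $\rho$ up to $t$ and claims a later position. Its suffix is an escape at $t$.

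*Claim 2. $\rho\in\Omega_\infty$ iff there are*

- *a path $\sigma\in\Omega$, defined from some time on and having the labels of $\rho$, and*
- *infinitely many disjoint intervals $[t,t']$, each carrying a finite path with the labels of $\rho$ that leads from $\rho(t)$ through $C$ to $\sigma(t')$.*

Each such finite path, continued along $\sigma$, is an escape. This proves one direction.

For the other, choose escapes $\sigma_t$ for infinitely many $t$. Say that two escapes *meet* if they occupy the same state at infinitely many times. Among any $r+1$ escapes, two meet, by the pigeonhole principle. So a maximal family of pairwise non-meeting escapes is finite, and every $\sigma_t$ meets one of its members. Some member $\sigma$ therefore meets infinitely many $\sigma_t$. Each of these coincides with $\sigma$ at some time after visiting $C$. Selecting them successively gives disjoint intervals.

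By Claim 2, an NWA can recognize $\Omega_\infty$ as follows. It guesses $\sigma$ and runs the automaton for $\Omega$ on it. It also guesses the finite paths, one at a time, and requires infinitely many to be completed. This takes $O(sr^2)$ states.

By Claim 1, the disjoint union of $\mathcal T_1$ and $\mathcal T_2$ is strong for $\mathsf F\psi$. Its tail condition asks for a suffix in one of the two tail conditions. ∎

**Lemma 11.** *A weak tester for $\psi$ of width $r$ and weight $s$ yields strong testers for $\psi$ and for $\neg\psi$ of width $|\Sigma|\cdot2^{O((rs)^2)}$ and weight $2$.*

*Proof.* The product of the graph with the tail automaton is an NWA $\mathcal A$ with $n=rs$ states. We have $w,i\models\psi$ iff some accepting run of $\mathcal A$ on $w$ is in a claiming state at time $i$.

For $\neg\psi$, consider words with some positions marked. An NWA with $O(n)$ states checks that $\psi$ holds at some marked position. Complement it.

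For $\psi$, mark positions with claiming states of $\mathcal A$. A subset construction checks that each mark is reachable on the preceding prefix. An alternating automaton with $n+1$ states checks that each mark accepts the remaining suffix. Remove alternation and intersect the two automata.

In both cases we obtain a tester by storing the current letter and mark in the state, and claiming the marked positions. A Büchi condition is a tail condition of weight $2$. ∎

**Upper bounds of Theorem 6.** Put $\mathcal W_0=\emptyset$. For $h\ge1$, let $\mathcal S_h$ and $\mathcal W_h$ be the least classes satisfying the following conditions.

- $\mathcal S_h$ contains the literals and constants, the formulas of $\mathcal W_{h-1}$ and their negations, and $\mathsf F\psi$ and $\mathsf F^-\psi$ for $\psi\in\mathcal W_h$. It is closed under the Boolean and temporal operators of the normal form.
- $\mathcal W_h$ contains $\mathcal S_h$ and is closed under existential quantifiers. It is also closed under those operators, provided that the arguments entered by $\Box$-steps lie in $\mathcal S_h$.

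Lemmas 9–11 give strong testers for $\mathcal S_h$ and weak testers for $\mathcal W_h$.

*Every formula of rank at most $h$ that starts with an existential quantifier lies in $\mathcal W_h$.* We use induction on its size. Let $\theta$ be its body, and consider the maximal quantified subformulas of $\theta$. Those reached through a break have rank at most $h-1$, so they lie in $\mathcal S_h$. Call the others *live*. They are existential, lie in $\mathcal W_h$, and are reached by $\exists$-safe words.

Working upward from these subformulas and the literals, we prove two assertions for each subformula $\theta'$ of $\theta$ encountered:

- $\theta'\in\mathcal W_h$;
- $\theta'\in\mathcal S_h$ if every word from $\theta'$ to a live subformula contains $\mathsf F$ or $\mathsf F^-$.

By safety, an argument entered by a $\Box$-step satisfies the hypothesis of the second assertion. This gives the first assertion. The second follows from the first if the root is $\mathsf F$ or $\mathsf F^-$. Otherwise the arguments inherit its hypothesis, and $\mathcal S_h$ is closed under the root operator.

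*Sizes.* Let $m=|\varphi|$, and let $N_h\ge m$ bound the widths and weights at level $h$. The construction at level $h$ starts from literals and from the testers of Lemma 11. Their widths and weights are at most $B_h$, where

$$B_1=|S|^m,\qquad B_h=2^{N_{h-1}^{O(1)}}\quad(h\ge2).$$

It then applies Lemmas 9 and 10 along a tree with $O(m)$ nodes. All widths are thus at most $R=B_h^{O(m)}$. At each node, the weight is at most $O(R^2)$ times the product of the children's weights. Hence we may take $N_h=B_h^{O(m^2)}$. For fixed $h$, this gives

$$N_h\le\mathsf{Tower}\big(h,O(m^3\log|S|)\big).$$

*Space.* A sentence is a Boolean combination of existentially quantified sentences of no larger rank. For each of these, we test whether its tester has an accepting run claiming $0$. We do so by guessing a lasso in the product of the graph and the tail automaton.

For $h=1$, states can be written and transitions checked in space $m^{O(1)}\log|K|$, by following the constructions above. For $h\ge2$, we store the testers of level $h-1$ explicitly, and space $N_{h-1}^{O(1)}$ suffices. Each test therefore runs in nondeterministic space

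$$\mathsf{Tower}\big(h-1,\ m^{O(1)}\log|K|\big).$$

Savitch's theorem and the closure of NLOGSPACE under Boolean operations give part 1.

For part 2, let $\varphi$ have pattern $\chi$. Before the first future step on a branch, formulas are evaluated at known positions, bounded by $|\varphi|$. Working from the root, expand each past step in this region that has a quantifier in its scope into the finite Boolean combination that defines it. Use $\mathsf X^-$ to reach the earlier positions.

At most $|\chi|$ expansions are nested, so for fixed $\chi$ the result has polynomial size. It has pattern $\chi^\circ$, and part 1 applies. ∎

**Consequences.** The space hierarchy theorem shows that no smaller measure on patterns can replace $\mathrm{rk}(\chi^\circ)$. It also gives a semantic version of this optimality, analogous to the strictness of the HyperLTL alternation hierarchy [9].

**Corollary 12.** *If $\mathrm{rk}(\chi^\circ)=h\ge2$, some sentence with pattern $\chi$ is not equivalent, over finite structures, to any sentence of rank less than $h$.*

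*Proof.* Take the sentence whose model-checking problem is $(h-2)$-EXPSPACE-complete. For a sentence of smaller rank, the problem is in $(h-3)$-EXPSPACE. ∎

**Corollary 13.** *Theorem 6(1) holds for $\mathsf{KCTL}^*$ when knowledge modalities are counted as universal quantifiers. For quantified propositional temporal logic with past, satisfiability is in $(h-1)$-EXPSPACE for formulas whose existential closure has rank at most $h$.*

*Proof.* Translation (1) turns a knowledge modality into a universal quantifier with a quantifier-free guard. For propositional quantifiers, use testers over $2^{\mathsf{AP}}$, and erase a proposition instead of a track in Lemma 9(2). ∎

For example, the fixed requirement $\forall\,\mathsf{FG}\,\mathsf K_a\,p$, that agent $a$ eventually knows $p$ forever, can be checked in NLOGSPACE.

## 5 Discussion

Theorem 6 completes the classification by nesting patterns. It does not classify fragments that also restrict the quantifier-free guards, and these can be easier. In particular, our lower bounds do not transfer to $\mathsf{KCTL}^*$, where nested knowledge of a single agent is cheaper [3, 4]. It would be useful to combine the rank with the alternation of agents. Another question is which regular modalities, such as those of [10], admit an analogue of Lemma 10.

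## Appendix A. Lower bounds in Theorem 6

Fix $\chi$ and $h=\mathrm{rk}(\chi^\circ)$. By duality, we may assume that $\chi$ begins with an existential quantifier. Until Section A.4 we also assume $\chi=\chi^\circ$.

We treat two variants together:

- **(a)** the structure is fixed, and the target class is $(h-1)$-EXPSPACE;
- **(b)** the sentence is fixed, $h\ge2$, and the target class is $(h-2)$-EXPSPACE.

The remaining case, a fixed sentence with $h=1$, is graph reachability, expressed by $\exists x.\mathsf Fp[x]$ or its general version.

Fix a deterministic machine $M$ for a complete problem of the target class. Given a nonempty input, choose $n$ polynomial in its length, and larger than this length plus one. Choose it so that $M$ uses fewer than $\mathsf{Tower}(h-1,n)-1$ cells in (a), and fewer than $\mathsf{Tower}(h-2,n)-1$ cells in (b).

One path will encode the computation of $M$. Its consistency is checked by paths that tick with a large period. These are checked in turn by paths with a smaller period, and each check consumes one break.

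### A.1 Encodings and the structure

A *specification* consists of an LTL formula $\lambda$ and a finite set $D$ of pairs of LTL formulas. A trace $w$ is *$T$-correct* if $\mathit{start}$ holds exactly at position $0$, $w,0\models\lambda$, and

$$w,j\models\alpha\ \Longrightarrow\ w,j+T\models\alpha'\qquad\text{for all }j\text{ and all }(\alpha,\alpha')\in D.\tag{2}$$

We use two specifications. In both, $\lambda$ says that $\mathit{end}$ holds at exactly one position, which is positive, and $D$ contains $(\mathit{start},\mathit{end})$.

**The counter.** Here $\lambda$ also says that $\mathit{sep}$ and $\mathit{tick}$ hold at $0$, that $\mathit{end}$ marks the next occurrence of $\mathit{sep}$, and that

$$\mathsf G\big(\mathit{tick}\leftrightarrow(\mathit{sep}\wedge\neg\mathit{bit}\wedge\mathsf X(\neg\mathit{bit}\,\mathsf U\,\mathit{sep}))\big).$$

Let $\nu$ be the exclusive or of $\mathit{bit}$ and $\mathsf X(\mathit{bit}\,\mathsf U\,\mathit{sep})$. The further pairs in $D$ are $(\mathit{sep},\mathit{sep})$, $(\neg\mathit{sep},\neg\mathit{sep})$, $(\nu,\mathit{bit})$ and $(\neg\nu,\neg\mathit{bit})$.

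There are $T$-correct traces. In each of them, $\mathit{sep}$ delimits blocks of length $T$ that count $0,1,2,\dots$ modulo $2^T$, most significant bit first. So $\mathit{tick}$ holds exactly at the multiples of $T2^T$.

**The computation.** Write the computation of $M$ as $\#C_0\#C_1\cdots$, with each $\#C_j$ of length $T$ and with the halting configuration repeated. The symbol at $j+T+1$ is a function $f$ of the symbols at $j,j+1,j+2$. Let $v$ be $\#$ followed by the input, with the initial state attached to the first input letter.

The formula $\lambda$ also says that each position carries exactly one symbol, and that the trace starts with $v$. It requires blanks from there up to the $\mathit{end}$ position, which carries $\#$, and it requires an accepting state somewhere. The further pairs in $D$ are $(a\wedge\mathsf Xb\wedge\mathsf{XX}c,\ \mathsf Xf(a,b,c))$ for all symbols $a,b,c$.

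If $T$ is at least the tower chosen above, a $T$-correct trace exists iff $M$ accepts.

**The structure.** There is one *free* state for each set of the propositions above, and every state has an edge to every free state. In (a) there are no other states, and $\lambda$ spells $v$ with nested $\mathsf X$'s.

In (b) we add two gadgets. Every state has an edge to the first state of each.

- A chain spells $v$. Its states carry a new proposition $\mathit{inp}$. Its first state carries $\mathit{start}$, and its final state carries a new proposition $\mathit{last}$. The formula $\lambda$ describes the first configuration by $\mathit{inp}\,\mathsf U\,(\mathit{last}\wedge\mathsf X(\mathit{blank}\,\mathsf U\,(\#\wedge\mathit{end})))$.
- A lasso $g_0\to g_1\to\dots\to g_n\to g_1$ carries a new proposition $\mathit{cyc}$ throughout. The state $g_0$ carries $\mathit{start}$, and $g_0$ and $g_n$ carry $\mathit{tick}$.

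In (b) we only consider traces of paths of this structure. A path on which $\mathit{start}$ never recurs cannot re-enter a gadget, so the formula above does force the prefix $v$.

Finally, split each state into copies, one for each valuation of a fixed set of *auxiliary* propositions. These are $\mathit{par},m_0,\dots,m_{h-1}$ and the propositions introduced in Section A.4. Any free state serves as the initial state.

**Levels.** Put $P_{-1}=n$ in (a) and $P_0=n$ in (b), and continue with $P_k=P_{k-1}2^{P_{k-1}}$.

A trace is *correct for level $k$* if it is $P_{k-1}$-correct, for the computation when $k=h-1$ and for the counter when $k<h-1$. The exception is level $0$ in (b). There, correctness means that $\mathit{start}$ holds exactly at $0$ and $\mathit{cyc}$ always holds.

For $k<h-1$, a correct trace of level $k$ ticks exactly at the multiples of $P_k$. A correct trace of level $h-1$ exists iff $M$ accepts.

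From now on, every atom $p[y]$ abbreviates $\mathsf Xp[y]$, and positions on traces are shifted accordingly. This convention gives the following property.

> $(*)$ A quantifier of either kind, evaluated at position $i$, can choose a path on which any given correct trace begins at any given position $j\ge i$. The auxiliary propositions can be chosen freely from position $i$ on.

### A.2 Using a prescribed step

Put $\mathit{from}(p,y):=\mathsf{XG}\neg p[y]$ and $\mathit{at}(p,y):=p[y]\wedge\mathit{from}(p,y)$. The second formula holds exactly at the last occurrence of $p$ on $y$. If that occurrence exists, the first holds exactly from there on.

Let $W$ be a nonempty finite interval. Suppose quantifier-free formulas $\mathit{lo}$ and $\mathit{hi}$ hold exactly at the positions $\ge\min W$ and $>\max W$, respectively. Put $\mathit{in}:=\mathit{lo}\wedge\neg\mathit{hi}$.

If the current position $i$ satisfies $W\subseteq[i,\infty)$, put $\mathit{out}:=\mathit{hi}$. Each of

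$$\mathsf G(\neg\mathit{in}\vee\varphi),\qquad(\neg\mathit{in}\vee\varphi)\,\mathsf U\,\mathit{out},\qquad\mathit{out}\,\mathsf R\,(\neg\mathit{in}\vee\varphi)$$

says that $\varphi$ holds throughout $W$. The dual constructions say that it holds somewhere in $W$. If $W\subseteq[1,i]$, the same holds for the past modalities, with $\mathit{out}:=\neg\mathit{lo}$.

So every temporal step can be used to quantify over $W$. When $W$ is a singleton, we call this a *jump*. The intervals in Section A.3 are delimited by last occurrences of propositions, so their formulas $\mathit{lo}$ and $\mathit{hi}$ have the form $\mathsf{XG}\neg p[y]$ or $\mathsf G\neg p[y]$.

A $\Diamond$-step other than $\mathsf F,\mathsf F^-$ can also act as the *identity*. If $\mathit{par}$ alternates along $x$, both

$$\bot\,\mathsf U\,\varphi\qquad\text{and}\qquad(\varphi\,\mathsf R\,\mathit{par}[x])\vee(\varphi\,\mathsf R\,\neg\mathit{par}[x])$$

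are equivalent to $\varphi$. Their past versions are equivalent to $\varphi$ at positive positions.

### A.3 The sentence

Call a quantifier of $\chi$ *principal* if it is the first one or ends a break. Name the principal variables $x=x_{h-1},\dots,x_0$, from the outside in. The other quantifiers bind an unused variable. The part of $\chi$ after $x_0$ is not needed.

Let $s_k$ be the last position of $\mathit{start}$ on $x_k$. Write $\mathit{at}_k$ and $\mathit{from}_k$ for the corresponding formulas. We call $x_k$ *correct* if its trace from $s_k$ on is correct for level $k$.

A quantifier-free formula $\mathit{Marks}$, using only $\mathsf X,\mathsf F,\mathsf G$, says that $\mathit{par}$ alternates along $x$. It also says that $s_{h-1}$ and the last positions $c_k$ of $m_k$ on $x$ exist, and that

$$0<c_0<\dots<c_{h-1}<s_{h-1}.$$

We call $x$ *roomy* if $c_k-c_{k-1}\ge P_{k-1}$ for $1\le k<h$. The sentence will not express this property.

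An assignment and a position $i$ are *admissible for $k$* if the following conditions hold:

- $x$ satisfies $\mathit{Marks}$ at position $0$;
- $s_k$ exists and $s_k\ge\max(i,c_k)$;
- $i\ge c_k$ if some temporal step precedes the quantifier of $x_k$ in $\chi$.

We define formulas $\mathit{Ok}_k$, intended to say that $x_k$ is correct. Let $(\lambda,D)$ be the specification of level $k$. At level $0$, put

$$\mathit{Ok}_0:=\begin{cases}\mathsf F\Big(\mathit{at}_0\wedge\big(\lambda\wedge\bigwedge_{(\alpha,\alpha')\in D}\mathsf G(\alpha\to\mathsf X^n\alpha')\big)[x_0]\Big)&\text{in (a)},\\[1mm] \mathsf F(\mathit{at}_0\wedge\mathsf G\,\mathit{cyc}[x_0])&\text{in (b)}.\end{cases}$$

For $k\ge1$, write $y=x_{k-1}$ and $T=P_{k-1}$, and put

$$\mathit{Ok}_k:=\mathsf F(\mathit{at}_k\wedge\lambda[x_k])\wedge\mathit{Test}_k .$$

The formula $\mathit{Test}_k$ uses

$$\mathit{Rel}:=\bigwedge_{(\alpha,\alpha')\in D}\mathsf G\Big(\big(\mathit{from}_k\wedge\mathit{from}_{k-1}\wedge\mathit{tick}[y]\wedge\alpha[x_k]\big)\to\mathsf X\big(\neg\mathit{tick}[y]\,\mathsf U\,(\mathit{tick}[y]\wedge\alpha'[x_k])\big)\Big).$$

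Suppose $y$ is correct and the current position is at most $s_{k-1}$. Then $\mathit{Rel}$ says exactly that the implications (2) hold on $x_k$ at all positions $j\ge s_k$ of the progression $s_{k-1}+T\mathbb N$.

Take the factor of $\chi$ from the quantifier of $x_k$ to that of $y$. Dualize it if $x_k$ is universal, so that it begins existentially. We *skip* an inner step of this factor as follows:

- a quantifier is left vacuous;
- a future step jumps to $s_k$;
- a past step jumps to $c_k$.

These jumps are legitimate from an admissible position. The position never exceeds $s_k$, and after any jump it lies in $[c_k,s_k]$. Since $\chi=\chi^\circ$, a past step is always preceded by a temporal step, so it starts at a position at least $c_k$.

Below, the quantifier on $y$ is local or general as $\chi$ prescribes.

**Case A: the factor ends with a universal quantifier.** The formula $\mathit{Test}_k$ skips all inner steps and ends with

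$$\forall y.\,\neg\big(\mathsf F(\mathit{at}_{k-1}\wedge\mathit{from}_k)\wedge\mathit{Ok}_{k-1}\wedge\neg\mathit{Rel}\big).$$

**Case B: the factor ends with an existential quantifier.** The temporal word just before this quantifier is not $\exists$-safe. Let $\sigma$ be its last $\Box$-step. The steps after $\sigma$ are then $\Diamond$-steps other than $\mathsf F,\mathsf F^-$.

Let $e_k$ be the last position of $\mathit{end}$ on $x_k$, and put

$$W:=\begin{cases}[s_k,e_k)&\text{if }\sigma\text{ is a future step},\\ [c_{k-1},c_k)&\text{if }\sigma\text{ is a past step}.\end{cases}$$

The formula $\mathit{Test}_k$ skips the steps before $\sigma$ and uses $\sigma$ to quantify universally over $W$. It uses the remaining steps as identities, and ends with

$$\exists y.\,\big(\mathit{at}_{k-1}\wedge\mathit{Ok}_{k-1}\wedge\mathit{Rel}\wedge\mathit{Long}\big).$$

If $\sigma$ is a past step and $x_k$ is existential in $\chi$, then

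$$\mathit{Long}:=\mathit{at}(m_{k-1},x)\to\mathsf{XF}(\mathit{tick}[y]\wedge\mathsf Fm_k[x]).$$

For a correct $y$ starting at $c_{k-1}$, this says that $|W|\ge T$. In all other situations, $\mathit{Long}:=\top$.

In both cases, the first conjunct under the quantifier on $y$ ensures admissibility for $k-1$. In Case A it gives $s_{k-1}\ge s_k$. In Case B it makes $s_{k-1}$ the current position, which is at least $c_{k-1}$.

**Lemma 14.** *At every assignment and position admissible for $k$, whichever variable is current, the following hold.*

1. *If $x_k$ is existential in $\chi$ or $x$ is roomy, then $\mathit{Ok}_k$ implies that $x_k$ is correct.*
2. *If $x_k$ is universal in $\chi$ or $x$ is roomy, then correctness of $x_k$ implies $\mathit{Ok}_k$.*

*Proof.* We use induction on $k$. For $k=0$, the formula expresses correctness directly. Let $k\ge1$. If $\lambda$ fails on $x_k$ at $s_k$, then $\mathit{Ok}_k$ is false and $x_k$ is incorrect. So assume that $\lambda$ holds there.

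*Case A.* The variables $x_k$ and $y$ have opposite polarities. The hypothesis of each assertion for $k$ is therefore the hypothesis of the other assertion for $k-1$.

For (1), let $j\ge s_k$. By $(*)$, there is a correct $y$ starting at $j$. It satisfies $\mathit{Ok}_{k-1}$ by assertion (2) for $k-1$, so it satisfies $\mathit{Rel}$. Hence the implications of $D$ hold on $x_k$ at $j$. As $j$ was arbitrary, $x_k$ is correct.

For (2), any $y$ satisfying the first two conjuncts is correct, by assertion (1) for $k-1$. Since $x_k$ is correct, $\mathit{Rel}$ holds.

*Case B.* The polarities agree, so each assertion may use the same assertion for $k-1$.

For (1), every $j\in W$ is the start of a correct $y$ satisfying $\mathit{Rel}$ and $\mathit{Long}$. If $\sigma$ is a future step, the choice $j=s_k$ and the pair $(\mathit{start},\mathit{end})$ give $e_k=s_k+T$. If $\sigma$ is a past step, then $W$ lies before $s_k$, and $|W|\ge T$ by $\mathit{Long}$ or by roominess. In either situation the progressions $j+T\mathbb N$, for $j\in W$, cover $[s_k,\infty)$. Hence $x_k$ is correct.

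For (2), use $(*)$ to choose, for each $j\in W$, a correct $y$ starting at $j$. It satisfies $\mathit{Ok}_{k-1}$ by induction, and $\mathit{Rel}$ because $x_k$ is correct. It also satisfies $\mathit{Long}$, since either $\mathit{Long}$ is $\top$ or $x$ is roomy. ∎

The required sentence is

$$\varphi:=\exists x.(\mathit{Marks}\wedge\mathit{Ok}_{h-1}),$$

with the first quantifier local or general as in $\chi$. If $\varphi$ holds, Lemma 14(1) gives a correct $x$, so $M$ accepts. Conversely, if $M$ accepts, choose a roomy $x$ carrying a correct trace after its markers, and apply Lemma 14(2).

By induction, the formula obtained by quantifying $x_k$ existentially in $\mathit{Ok}_k$ follows the suffix of $\chi$ that starts at $x_k$, dualized if $x_k$ is universal. So $\varphi$ has pattern $\chi$. Past modalities and general quantifiers occur only where $\chi$ prescribes them.

In (a) the structure is independent of the input, and in (b) the sentence is. The remaining part of the instance is computable in logarithmic space.

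### A.4 The remaining assertions

**Initial past steps.** If $\chi\neq\chi^\circ$, first build the sentence for $\chi^\circ$. Each deleted step belongs above a subformula $\psi$ that is evaluated at position $0$.

Reinsert the step by moving to position $1$ with $\mathsf X$, using the step to jump to the interval $\{1\}$, and evaluating $\mathsf X^-\psi$ there. This interval is given by $\mathit{lo}=\mathsf X^-\top$ and $\mathit{hi}=\mathsf X^-\mathsf X^-\top$. The meaning is unchanged, and the resulting sentence has pattern $\chi$.

**Unary modalities.** Suppose $\chi$ has no until or release step. Before conversion to positive normal form, until then occurs only in the specifications and in $\mathit{Rel}$. The number of these occurrences is independent of the input. Each lies in a quantifier-free future formula directly below a principal quantifier, say that of $x_k$.

Working from the inside out, replace each occurrence $\gamma_1\,\mathsf U\,\gamma_2$ by $q[x_k]$, where $q$ is a fresh auxiliary proposition. Add

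$$\mathsf G\big(q[x_k]\leftrightarrow(\gamma_2\vee(\gamma_1\wedge\mathsf Xq[x_k]))\big)\ \wedge\ \mathsf G\big(q[x_k]\to\mathsf F\gamma_2\big)$$

to the conjunction below that quantifier, inside the negation in Case A. This forces $q[x_k]$ to have the truth value of the replaced formula from the current position on. By $(*)$, those values can always be chosen. The meaning and the pattern are therefore unchanged, which completes the proof of Theorem 6. ∎
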